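\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Lap}{\mathsf{Lap}}

\title{Private Approximation Without Smooth Sensitivity:\\[.08in]
\large A Short Proof of the Black-Box Transformation for Tunable Approximation Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

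\begin{document}
\maketitle

\begin{abstract}
Blocki, Grigorescu, Mukherjee, and Zhou (APPROX/RANDOM 2023) proved that every tunable approximation algorithm for a function of low global sensitivity can be made differentially private in a black-box way. Their proof relies on smooth sensitivity. We give a short proof whose only tool is the ordinary Laplace mechanism. The key step is a one-line inequality: after a public shift, any two valid estimates on neighboring datasets are within a fixed ratio of each other, so it suffices to add Laplace noise of a fixed scale to the logarithm of the shifted estimate. Our reduction makes the same single call to the approximation algorithm as the original, and its privacy and accuracy bounds are at least as strong. If that algorithm never fails, the same proof gives pure differential privacy.
\end{abstract}

\section{Introduction}
Many quantities are too expensive to compute exactly but can be estimated to any desired relative error. Approximation schemes do this for hard optimization problems, and sketching and sampling algorithms do it for very large inputs. When the input consists of personal data, one also wants the estimate to be differentially private (DP)~\cite{DMNS06}.

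If a function $f$ changes by at most $\Delta_f$ between neighboring datasets, its exact value can be released with Laplace noise of scale $\Delta_f/\eps$. An estimate of $f$ cannot be treated in this way. With relative error $\rho$, estimates on neighboring datasets can be about $2\rho f(D)$ apart, which may be far more than $\Delta_f$. Blocki, Grigorescu, Mukherjee, and Zhou~\cite{BGMZ23} overcame this obstacle by letting the noise scale depend on the estimate, and they derived many private sublinear-time and streaming algorithms as a result. However, a data-dependent scale can itself leak information, and their analysis needs the smooth sensitivity framework of Nissim, Raskhodnikova, and Smith~\cite{NRS07} to control this leakage. This suggests the following question:
\begin{center}
\textit{Does the black-box transformation already follow from the Laplace mechanism\\ with a fixed, public noise scale?}
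\end{center}
We show that it does.

\subsection{Our Contributions}
We use the model of~\cite{BGMZ23}. Let $f:\calD\to\mathbb{R}_{\ge0}$ have finite global sensitivity $\Delta_f$.

\begin{definition}[tunable approximation]
An algorithm $\calA_f$ is a tunable approximation of $f$ if, for all $D\in\calD$ and $\rho,\kappa,\eta\ge0$, its answer $x=\calA_f(D,\rho,\kappa,\eta)$ satisfies
\begin{equation}\label{eq:good}
(1-\rho)f(D)-\kappa\le x\le(1+\rho)f(D)+\kappa
\end{equation}
with probability at least $1-\eta$. We write $R(n,\rho,\kappa,\eta)$ for the time, space, or number of queries that this call uses on inputs of size $n$.
\end{definition}

\paragraph{The Main Theorem.}
We give a new proof of the following result, which is Theorem~1.3 in the arXiv version of~\cite{BGMZ23}.

\begin{restatable}[$(\eps,\delta)$-privacy]{theorem}{thmmain}\label{thm:main}
Let $\calA_f$ be a tunable approximation of $f$. Let $\eps>0$, $\delta\in(0,1)$, $\alpha\in[0,1]$, and $\kappa\ge0$, and set $\rho=\frac{\eps\alpha}{12\log(4/\delta)}$. Some algorithm $\calA'_f$ has the following properties.
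\begin{enumerate}
\item (Privacy) It is $(\eps,\delta')$-DP for $\delta'=\delta(1+e^{\eps/2})$.
\item (Accuracy) For every $D\in\calD$ and $\gamma>0$, with probability at least $1-\delta-e^{-\gamma}$,
\[
|\calA'_f(D)-f(D)|\le\alpha' f(D)+\kappa'+\frac{2\Delta_f}{\eps}\,\gamma,
\]
where $\alpha'=\frac{\alpha(\eps+16\gamma)}{12\log(4/\delta)}$ and $\kappa'=\kappa\left(\frac{2\gamma\alpha}{3\log(4/\delta)}+\frac{8\gamma}{\eps}+1\right)$.
\item (Resource) It makes one call to $\calA_f$, at cost $R(n,\rho,\kappa,\delta/2)$.
\end{enumerate}
\end{restatable}

The reduction is Algorithm~\ref{alg:main}, run with $\eta=\delta/2$. Its second line is the Log-Laplace mechanism of Haney et al.~\cite{HMA17}, with a shift chosen for the present problem.

\begin{algorithm}[!htb]
\caption{Private version $\calA'_f$ of a tunable approximation $\calA_f$}
\label{alg:main}
\begin{algorithmic}[1]
\Require Dataset $D$ and parameters $\eps>0$, $\rho\in(0,1/2]$, $\kappa\ge0$, $\eta\in[0,1)$.
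\State Let $x:=\calA_f(D,\rho,\kappa,\eta)$ and $c:=(\kappa+\Delta_f/2)/\rho$.
\State \Return $(x+c)\,e^{X}-c$, where $X\sim\Lap(3\rho/\eps)$ is independent of $x$.
\end{algorithmic}
\end{algorithm}

The proof gives somewhat more than is stated. For $\rho\le1/2$, the range treated by the lemmas of~\cite{BGMZ23}, the algorithm is $(\eps,\delta/2)$-DP, and the constants $16$ and $8$ in item~2 can be lowered to $6$.

\begin{remark}\label{rem:params}
The statement printed in~\cite{BGMZ23} allows any $\alpha\ge0$ and writes the cost as $R\bigl(n,\frac{\eps\alpha}{\log(4/\delta)},\kappa,\delta\bigr)$. The algorithm that proves it there requires $\alpha\in(0,1)$ and makes exactly the call in item~3, so we have stated the theorem with those parameters. Nothing is lost by this reading. Appendix~\ref{app:params} shows that the statement is false if $\alpha$ is unbounded or if the factor $12$ is dropped from the cost, and that $\delta/2$ can be replaced by $\delta$ if desired. The proof of Theorem~\ref{thm:main} does not use the appendix.
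\end{remark}

\subsection{Our Techniques}
\paragraph{Warm-up: purely multiplicative error.}
Suppose that $\kappa=\Delta_f=0$ and that $\calA_f$ never fails. Two estimates on neighboring datasets may have a huge difference, but their ratio is at most $\frac{1+\rho}{1-\rho}\le e^{3\rho}$. The logarithm of the estimate therefore has global sensitivity at most $3\rho$. We can add Laplace noise to it and exponentiate.

\paragraph{Absorbing the additive terms.}
In general the ratio is unbounded near zero, so we first add a constant $c$ to both estimates. This creates a slack of $2\rho c$ in the inequality that bounds the ratio, while the additive terms use up at most $2\kappa+\Delta_f$. Equating the two gives the value of $c$ in Algorithm~\ref{alg:main}. Accuracy then follows from $e^X\approx1+X$.

\paragraph{When $\calA_f$ can fail.}
The ratio bound holds for \emph{every} pair of valid answers. Hence the coins of $\calA_f$ play no role in the analysis, and its failure probability passes directly to the privacy guarantee.

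\paragraph{Comparison with the original proof.}
The argument in~\cite{BGMZ23} fixes the coins of $\calA_f$ and defines a clamped surrogate $g$. Two chains of inequalities show that $4\rho g+4\kappa+\Delta_f$ bounds the local sensitivity of $g$ and is $6\rho$-smooth. The proof then invokes the theorem of~\cite{NRS07} on Laplace noise whose location and scale both depend on the data, and returns from $g$ to $\calA_f$ by a hybrid argument. Pure privacy for deterministic algorithms takes a second mechanism, with Cauchy noise. Our proof needs no surrogate, no local or smooth sensitivity, and no comparison between different noise scales. It uses no outside result, and one mechanism serves for both approximate and pure privacy.

\subsection{Related Work}
Adding noise on a logarithmic scale is an established idea. Dwork and Lei~\cite{DL09} use it to release the interquartile range. Dwork, Su, and Zhang~\cite{DSZ18} use it for $p$-values of bounded multiplicative sensitivity. The shifted form is due to Haney et al.~\cite{HMA17}, who apply it to employment counts under a privacy notion designed for such data, and Finley et al.~\cite{FCD24} study the general pattern of shifting, transforming, adding noise, and inverting. We do not claim the mechanism as new, and the averaging over failures in Lemma~\ref{lem:privacy} is a standard argument. Our contribution is the choice of shift in Lemma~\ref{lem:ratio} and the resulting proof of Theorem~\ref{thm:main}, which we have not seen elsewhere.

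Two other black-box transformations are closely related. T\v{e}tek~\cite{Tet24} obtains pure DP by adding noise to a randomized estimate, under tail or moment assumptions on its error that Theorem~\ref{thm:main} does not make. Gogate, Tomashevsky, and Zhou~\cite{GTZ26} handle continual release by combining geometric thresholds, clipping, and the sparse vector technique. Their result is for monotone statistics of bounded range, and its additive error grows with that range. Neither result implies Theorem~\ref{thm:main} as stated.

\section{Preliminaries}
We write $D\sim D'$ for a symmetric neighbor relation on $\calD$, and $\Delta_f=\sup_{D\sim D'}|f(D)-f(D')|$. The symbol $\log$ may be read in base $e$ or base $2$. As in~\cite{BGMZ23}, we do not charge for drawing one noise sample or for a constant number of operations on real numbers.

\begin{definition}[Differential privacy]
An algorithm $\calA$ is $(\eps,\delta)$-DP if $\Pr[\calA(D)\in S]\le e^\eps\Pr[\calA(D')\in S]+\delta$ whenever $D\sim D'$ and $S$ is measurable. Pure $\eps$-DP is the case $\delta=0$.
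\end{definition}

The distribution $\Lap(b)$ has density $e^{-|t|/b}/(2b)$, and $\Lap(0)$ is the point mass at $0$.

\begin{fact}[Laplace mechanism~\cite{DMNS06}]\label{fact:lap}
Let $X\sim\Lap(s/\eps)$. If $|a-a'|\le s$, then $\Pr[a+X\in T]\le e^\eps\Pr[a'+X\in T]$ for every measurable $T$. Also, $\Pr[|X|>\gamma s/\eps]\le e^{-\gamma}$ for every $\gamma\ge0$.
\end{fact}
Indeed, a shift by at most $s$ changes the density by a factor of at most $e^\eps$, and the tail bound follows by integration.

\section{The Transformation and Its Analysis}\label{sec:main}
Call a number $x$ \emph{good for $D$} if it satisfies~\eqref{eq:good}. We first derive the theorem from the privacy and accuracy lemmas, and then prove the lemmas.

\thmmain*

\begin{proof}
Let $L=\log(4/\delta)$, and note that $\alpha'=\rho(1+16\gamma/\eps)$ and $\kappa'=\kappa(1+8(1+\rho)\gamma/\eps)$.

For $0<\rho\le1/2$, run Algorithm~\ref{alg:main} with $\eta=\delta/2$. Item~3 is immediate, and item~1 follows from Lemma~\ref{lem:privacy}. Since $6\rho L\le\eps$, Lemma~\ref{lem:accuracy} gives item~2 for all $\gamma\le L$. For $\gamma>L$ we use the bound at $L$, which fails with probability at most $\delta/2+\delta/4$.

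The two remaining cases are degenerate. Let $x=\calA_f(D,\rho,\kappa,\delta/2)$. If $\rho>1/2$, then $\eps>6L$ and so $\delta'>1$. Item~1 is then vacuous, and we return $x$. If $\rho=0$, we return $x$ plus $\Lap((2\kappa+\Delta_f)/\eps)$ noise. Good answers on neighbors now differ by at most $2\kappa+\Delta_f$, so Fact~\ref{fact:lap} gives~\eqref{eq:pointwise} directly, and the rest of the proof of Lemma~\ref{lem:privacy} is unchanged. The error is at most $\kappa+(2\kappa+\Delta_f)\gamma/\eps$ except with probability $\delta/2+e^{-\gamma}$.
\end{proof}

The three lemmas use the parameters of Algorithm~\ref{alg:main}. In particular, every good $x$ satisfies $x+c\ge c-\kappa\ge0$.

\begin{lemma}[Bounded ratio]\label{lem:ratio}
If $D\sim D'$, $x$ is good for $D$, and $x'$ is good for $D'$, then $x'+c\le e^{3\rho}(x+c)$.
\end{lemma}
\begin{proof}
By the upper bound on $x'$ and the lower bound on $x$ in~\eqref{eq:good},
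\[
(1-\rho)x'-(1+\rho)x\;\le\;(1-\rho^2)\bigl(f(D')-f(D)\bigr)+2\kappa\;\le\;\Delta_f+2\kappa\;=\;2\rho c .
\]
That is, $(1-\rho)(x'+c)\le(1+\rho)(x+c)$. Finally, $1+\rho\le e^\rho$ and $1-\rho\ge e^{-2\rho}$ for $\rho\in[0,1/2]$.
\end{proof}

\begin{lemma}[Privacy]\label{lem:privacy}
Algorithm~\ref{alg:main} is $(\eps,\eta)$-DP.
\end{lemma}
\begin{proof}
Fix $D\sim D'$ and a measurable set $S$. Let $p(x)$ be the probability that the output lies in $S$ when $\calA_f$ answers $x$. Let $x$ be good for $D$ and $x'$ good for $D'$. By Lemma~\ref{lem:ratio} in both directions, either $x=x'=-c$, or $\ln(x+c)$ and $\ln(x'+c)$ are finite and differ by at most $3\rho$. In the second case the output is a fixed function of $\ln(x+c)+X$, so Fact~\ref{fact:lap} applies. Either way,
\begin{equation}\label{eq:pointwise}
p(x)\le e^\eps p(x').
\end{equation}
Let $r\le1$ be the supremum of $p(x)$ over all $x$ good for $D$. On each dataset the answer is good with probability at least $1-\eta$, so
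\[
\Pr[\calA'_f(D)\in S]\le(1-\eta)r+\eta
\qquad\text{and}\qquad
\Pr[\calA'_f(D')\in S]\ge(1-\eta)e^{-\eps}r .
\]
Together these give $\Pr[\calA'_f(D)\in S]\le e^\eps\Pr[\calA'_f(D')\in S]+\eta$.
\end{proof}

\begin{lemma}[Accuracy]\label{lem:accuracy}
Let $E=\rho f(D)+\kappa$ and $0<\gamma\le\eps/(6\rho)$. With probability at least $1-\eta-e^{-\gamma}$,
\[
|\calA'_f(D)-f(D)|\le\Bigl(1+\frac{6\gamma}{\eps}\Bigr)E+\frac{2\Delta_f}{\eps}\,\gamma .
\]
\end{lemma}
\begin{proof}
With the stated probability, $|x-f(D)|\le E$ and $|X|\le3\rho\gamma/\eps\le1/2$. The slope $(e^t-1)/t$ is positive and increasing, and it is below $4/3$ at $t=1/2$. Hence $|e^X-1|\le\frac43|X|\le4\rho\gamma/\eps$, and
\[
|\calA'_f(D)-x|=(x+c)\,|e^X-1|\le\frac{4\gamma}{\eps}\Bigl(\rho x+\kappa+\frac{\Delta_f}{2}\Bigr)\le\frac{\gamma}{\eps}\,(6E+2\Delta_f),
\]
where the last step uses $\rho x+\kappa\le(1+\rho)E\le\frac32E$. Adding $|x-f(D)|\le E$ completes the proof.
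\end{proof}

\subsection{Pure DP for Algorithms That Never Fail}
Setting $\eta=0$ gives pure privacy with no further work.

\begin{corollary}[$\eps$-privacy]\label{cor:pure}
Let $\eps,\alpha\in(0,1]$, $\kappa\ge0$, and $\gamma\ge1$. With $\rho=\frac{\eps\alpha}{7\gamma}$ and $\eta=0$, Algorithm~\ref{alg:main} is $\eps$-DP and has cost $R(n,\rho,\kappa,0)$. With probability at least $1-e^{-\gamma}$, its error is at most $\alpha f(D)+(7\kappa+2\Delta_f)\gamma/\eps$.
\end{corollary}
\begin{proof}
Apply Lemmas~\ref{lem:privacy} and~\ref{lem:accuracy}, using $1+6\gamma/\eps\le7\gamma/\eps$.
\end{proof}

The Cauchy mechanism of~\cite{BGMZ23} is analyzed for success probability $9/10$, which corresponds to a constant $\gamma$. In Corollary~\ref{cor:pure}, any failure probability $\beta$ is available at the price of a factor $\ln(1/\beta)$ in $1/\rho$ and in the additive error.

\section{Conclusion and Open Questions}
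On a shifted logarithmic scale, the valid answers of an approximation algorithm have small global sensitivity, and the theorem of~\cite{BGMZ23} follows from the Laplace mechanism. Since our reduction makes the same call as theirs, it can replace theirs in the applications. The change of variable that we use is one-dimensional. It would be interesting to know whether a comparable one exists for vector-valued estimates whose error is bounded relative to a norm.

\appendix

\section{Proofs of the Claims in Remark~\ref{rem:params}}\label{app:params}
Let $L=\log(4/\delta)$. The first proposition uses two standard devices, additive secret sharing and group privacy.

\begin{proposition}
Let $R$ count the records read. No algorithm, black-box or not, satisfies items~1 and~2 of Theorem~\ref{thm:main} in general, in either of the following settings:
\begin{enumerate}
\item[(a)] $\alpha$ is unbounded, and the allowed cost is that of item~3 or is $R(n,\eps\alpha/L,\kappa,\delta)$;
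\item[(b)] $\alpha=1$, and the allowed cost is exactly $R(n,\eps\alpha/L,\kappa,\delta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\kappa=0$. Fix $s\in(0,1)$ and an integer $k\ge1$, and let $v_j=(1+s)^j$. A dataset consists of five records $(h,y,y,z,z)$. Here $y,z\in\mathbb{Z}_{k+1}$, and $h\in\{v_j,v_{j+1}\}$, where $j\in\{0,\dots,k\}$ is the residue of $y+z$. Define $f=v_j$. Neighbors differ in one record, which must be $h$, so $\Delta_f=0$. When asked for relative error at least $s$, the algorithm $\calA_f$ reads one record and returns $h$. Otherwise it reads everything and returns $f$.

Suppose that $\calA'_f$ reads at most one record and satisfies items~1 and~2. Draw $(y,z)$ uniformly subject to $y+z=j$. Each of $y$ and $z$ is uniform, so the output distribution $P_h$ depends only on $h$. By averaging, for $0\le j\le k$ we have $P_{v_{j+1}}(S)\le e^\eps P_{v_j}(S)+\delta'$ for all $S$, and both $P_{v_j}$ and $P_{v_{j+1}}$ satisfy item~2 for the value $v_j$.

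(a) Let $\eps=1$, $s=1/34$, and $\alpha=12sL$. Then $\rho=s$, one read is allowed, and $\alpha'=s(1+16\gamma)$. Fix $k$ with $v_k/2>1+s(16k+33)$, and let $p_j=P_{v_j}([v_k/2,\infty))$. For $\delta\le1/10$, item~2 with $\gamma=1$ gives $p_k\ge1/2$, and with $\gamma=k+2$ it gives $p_0\le\delta+e^{-k-2}$. Since $\delta'\le3\delta$, privacy gives $p_{j+1}+2\delta\le e(p_j+2\delta)$. Thus $1/2\le e^{-2}+3\delta e^k$, which is false for small $\delta$.

(b) Let $\eps=16$, $L=32$, $s=1/2$, and $k=1$. Then $\eps\alpha/L=s$, so one read is allowed. For $\gamma=1$ we have $\alpha'=1/12$. Hence $P_{v_1}$ gives mass more than $1/2$ to each of the disjoint intervals $[\frac{11}{12},\frac{13}{12}]$ and $[\frac{11}{8},\frac{13}{8}]$, which is impossible.
\end{proof}

\begin{proposition}
Theorem~\ref{thm:main} also holds with cost $R(n,\rho,\kappa,\delta)$ in item~3.
\end{proposition}
\begin{proof}
Call $\calA_f$ with $\eta=\delta$. If $\eps>2L$, then $\delta'>1$ and we return its answer. If $\rho=0$, we proceed as before. Otherwise $0<\rho\le1/6$, and we run Algorithm~\ref{alg:main} with $\min(X,1/2)$ in place of $X$. Since $|e^{\min(X,1/2)}-1|\le\frac43|X|$ always holds, Lemma~\ref{lem:accuracy} now applies to every $\gamma>0$. This gives item~2.

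For item~1, use the notation of Lemma~\ref{lem:privacy}. The case $x=x'=-c$ is trivial, so let $a=\ln(x+c)$ and $a'=\ln(x'+c)$. Put $T=\{t\le a'+1/2: e^t-c\in S\}$ and $\theta=\Pr[X>1/2-3\rho]$. If $X\le1/2-3\rho$, then $X$ is not truncated and $a+X\le a'+1/2$. If $a'+X\in T$, then again $X$ is not truncated. Therefore
\[
p(x)\le\Pr[a+X\in T]+\theta\le e^\eps\Pr[a'+X\in T]+\theta\le e^\eps p(x')+\theta .
\]
The averaging step of Lemma~\ref{lem:privacy} now gives $(\eps,\delta+\theta)$-DP. Finally, Fact~\ref{fact:lap} and $\eps\le2L$ give $\theta\le e^{\eps-\eps/(6\rho)}\le e^{\eps-2L}\le\delta e^{\eps/2}$.
\end{proof}

\end{document}
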